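\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calK}{\mathcal K}
\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\adj}{{[*]}}

\begin{document}

\title[Local Definitizability by Elimination]
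{Local Definitizability of $T^\adj T$ and $TT^\adj$ by Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a closed, densely defined operator in a Krein space such that $T^\adj T$ and $TT^\adj$ have
non-empty resolvent sets. By a theorem of Philipp, Ran and Wojtylak, one of these products is definitizable
over a domain $\Omega$ exactly when the other one is. We derive this theorem by eliminating either unknown
from one system of two linear equations. The argument also shows that the assumption on the second product
may be replaced by the requirement that $\dom T+\ran T^\adj$ be the whole space.
\end{abstract}

\maketitle

\section*{Introduction}
Let $T$ be a closed, densely defined operator in a Krein space $\calK$, with Krein space adjoint $T^\adj$.
Three conditions will play a role below; the labels of the first two come from \cite{rw}:
\begin{itemize}
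\item[(t1)] both products $T^\adj T$ and $TT^\adj$ are selfadjoint;
\item[(t2)] $\rho(T^\adj T)\neq\emptyset$ and $\rho(TT^\adj)\neq\emptyset$;
\item[(d)] $\dom T+\ran T^\adj=\calK$.
\end{itemize}
Ran and Wojtylak \cite{rw} proved that under (t1) and (t2) definitizability passes from one product to the
other. Philipp, Ran and Wojtylak \cite[Theorem 2.9]{prw} obtained the local version: under (t2), the operator
$T^\adj T$ is definitizable over a domain $\Omega$ if and only if $TT^\adj$ is. Their proof, the only one we
know of, has three separate sources. Selfadjointness comes from a theorem on adjoints of unbounded products
\cite{hkm,hm}. The resolvents are compared by a formula which is proved on a dense set and then extended. The
sign types are compared by regularizing approximate eigensequences, after the approximate point spectra have
been matched through a study of the ranges modulo the kernels.

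The purpose of this note is to replace these three arguments by one. To study the equation
$(T^\adj T-\la)x=f$, we use (d) to split its right hand side as $f=u+T^\adj v$ and pass to the system
$$
T^\adj y-\la x=u,\qquad Tx-y=v.
$$
Eliminating $y$ returns the original equation, while eliminating $x$ gives $(TT^\adj-\la)y=Tu+\la v$. This
works for every $\la\neq0$, whether or not it lies in the spectrum. At regular points it compares the
resolvents. At spectral points it carries approximate eigenvectors $x$ to approximate eigenvectors $y$, and
the identity $[Tx,y]=[x,T^\adj y]$ then compares their signs. Apart from the basic properties of adjoints and
resolvents, only the open mapping and closed graph theorems are needed.

There are two sections. The first carries out the elimination for two closed operators between Banach spaces.
The second contains the proof of the theorem of \cite{prw} (Theorem \ref{t:locdef}), in a slightly stronger
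form in which (d) takes the place of one half of (t2). The remark and the example which follow it are not part
of the proof. They recover the implication (t2)$\,\Rightarrow\,$(t1) of \cite{prw} and show that (d) cannot be
omitted, which answers the question raised in \cite[Remark 2.3]{prw}.

Studying $AB$ and $BA$ through a $2\times2$ operator matrix is a well established idea, see \cite{hkm,hm}, and
our two eliminations amount to taking the Schur complements of such a matrix. For the underlying commutation
formula we refer to \cite{d} and to the survey \cite{dg}. The case $v=0$ of our elimination appears in the
proof of \cite[Theorem 1.3]{prw}. From that paper we also take the use of the bounded operator
$B(AB-\nu)^{-1}$ and the plan of checking the three defining conditions by a resolvent estimate and a sign
rule. What we add is the splitting of the right hand side, which makes the same elimination serve all of these
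purposes. Other conditions ensuring that both resolvent sets are non-empty are given, for products of
selfadjoint Hilbert space operators, in \cite[Section 3]{adp}.

\section{On a linear system for two operators in Banach spaces}
In this section $\calX$ and $\calY$ are complex Banach spaces, and $A:\calX\supset\dom A\to\calY$ and
$B:\calY\supset\dom B\to\calX$ are closed linear operators. Products carry their natural domains. For a linear
operator $S$ we write $\la\in\rho(S)$ if $S-\la$ has a bounded, everywhere defined inverse, and we put
$\sigma(S):=\C\setminus\rho(S)$. Whenever we say that a vector satisfies an equation, this includes that it
lies in the domains of the operators applied to it.

For $\la\in\C\setminus\{0\}$, $u\in\calX$ and $v\in\calY$ consider the following system in the unknowns
$x\in\calX$ and $y\in\calY$:
\begin{equation}\label{e:sys}
By-\la x=u,\qquad Ax-y=v.
\end{equation}

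\begin{lem}\label{l:elim}
If $v\in\dom B$, then \eqref{e:sys} is equivalent to
\begin{equation}\label{e:x}
(BA-\la)x=u+Bv,\qquad y=Ax-v.
\end{equation}
If $u\in\dom A$, then \eqref{e:sys} is equivalent to
\begin{equation}\label{e:y}
(AB-\la)y=Au+\la v,\qquad \la x=By-u.
\end{equation}
\end{lem}
\begin{proof}
Let $v\in\dom B$ and $y=Ax-v$. Then $y\in\dom B$ if and only if $x\in\dom(BA)$, and in that case
$By-\la x=(BA-\la)x-Bv$. This gives the first claim. Let $u\in\dom A$ and $\la x=By-u$. Then $x\in\dom A$ if
and only if $y\in\dom(AB)$, and in that case $\la(Ax-y)=(AB-\la)y-Au$. This gives the second.
\end{proof}

Every $f\in\calX$ occurs as a right hand side $u+Bv$ to which both eliminations apply, provided that
\begin{equation}\label{e:d}
\dom A+\ran B=\calX.
\end{equation}
Note that \emph{\eqref{e:d} holds whenever $\rho(BA)\neq\emptyset$}: if $\mu\in\rho(BA)$, then each
$f\in\calX$ has the form $f=-\mu h+B(Ah)$ with $h\in\dom(BA)$.

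\begin{prop}\label{p:AB}
Assume that $\rho(AB)\neq\emptyset$ and that \eqref{e:d} holds. Then there is a constant $c\ge1$ with the
following properties.
\begin{itemize}
\item[(i)] Each $f\in\calX$ can be written as $f=u+Bv$ with $u\in\dom A$, $v\in\dom B$ and
$\|u\|+\|Au\|+\|v\|\le c\|f\|$.
\item[(ii)] If $f,u,v$ are as in {\rm(i)}, $\la\neq0$ and $(BA-\la)x=f$, then $x$ and $y:=Ax-v$ solve
\eqref{e:sys}, and
$$
\|(AB-\la)y\|\le c(1+|\la|)\|f\|,\qquad |\la|\,\|x\|\le c(1+|\la|)\big(\|y\|+\|f\|\big).
$$
\item[(iii)] Each $\la\in\rho(AB)\setminus\{0\}$ belongs to $\rho(BA)$, and
\begin{equation}\label{e:res}
\|(BA-\la)^{-1}\|\le c^2\,\frac{(1+|\la|)^2}{|\la|}\,\big(1+\|(AB-\la)^{-1}\|\big).
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
(i) Equip $\dom A$ and $\dom B$ with their graph norms. The map $(u,v)\mapsto u+Bv$ is bounded from the Banach
space $\dom A\times\dom B$ onto $\calX$, so the open mapping theorem applies. It gives a constant $c_0$ and,
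for each $f$, a splitting with $\|u\|+\|Au\|+\|v\|\le c_0\|f\|$. These splittings are the ones meant in (ii).

(ii) By Lemma \ref{l:elim} the pair $x,y$ satisfies \eqref{e:sys} and \eqref{e:y}. Fix $\nu\in\rho(AB)$. The
operator $W:=B(AB-\nu)^{-1}$ is closed and everywhere defined, hence bounded, and \eqref{e:y} yields
$$
(AB-\la)y=Au+\la v,\qquad \la x=W\big((\la-\nu)y+Au+\la v\big)-u.
$$
Both estimates follow, with a constant $c$ depending only on $c_0$, $\nu$ and $\|W\|$.

(iii) Let $f,u,v$ be as in (i). Since $\la\in\rho(AB)\setminus\{0\}$, the system \eqref{e:y} has exactly one
solution, and hence so has \eqref{e:x}. Thus $(BA-\la)x=f$ is uniquely solvable for every $f$. The first
estimate in (ii) gives $\|y\|\le c(1+|\la|)\|(AB-\la)^{-1}\|\,\|f\|$. Inserting this into the second one we
obtain \eqref{e:res}.
\end{proof}

\section{Local definitizability of $T^\adj T$ and $TT^\adj$}
From now on $(\calK,[\cdot\,,\cdot])$ is a Krein space, normed by means of a fundamental symmetry, so that
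$|[x,y]|\le\|x\|\,\|y\|$; see \cite{b} for the general theory. The operator $T$ is closed and densely defined
in $\calK$. Hence so is $T^\adj$, and $(T^\adj)^\adj=T$. We apply the previous section with $A=T$ and
$B=T^\adj$. Then \eqref{e:d} is the condition (d), and both products are symmetric.

An \emph{approximate eigensequence} of an operator $S$ at $\la$ is a sequence of unit vectors $x_n\in\dom S$
with $(S-\la)x_n\to0$. We shall use two standard facts.
\begin{itemize}
\item[(F1)] A symmetric operator $S$ with $\la,\ol\la\in\rho(S)$ for some $\la\in\C$ is selfadjoint. Indeed,
$(S-\la)^{-1}$ and $(S-\ol\la)^{-1}$ are injective and adjoint to each other, so $\dom S$ is dense and
$(S-\la)^\adj=S-\ol\la$.
\item[(F2)] A selfadjoint operator $S$ has an approximate eigensequence at each real $\la\in\sigma(S)$.
Otherwise $S-\la$ would be injective with closed range, and this range would be dense because its orthogonal
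companion is $\ker(S-\la)$.
\end{itemize}

\begin{defn}[cf.\ \cite{lmm}]\label{d:type}
Let $S$ be selfadjoint in $\calK$ and $\eps\in\{1,-1\}$. A point $\la\in\sigma(S)$ is \emph{of type $\eps$}
(positive type for $\eps=1$, negative type for $\eps=-1$) if $S$ has approximate eigensequences at $\la$ and
all of them satisfy $\liminf_{n\to\infty}\eps[x_n,x_n]>0$. A set is \emph{of definite type} for $S$ if the
points of $\sigma(S)$ in it are all of type $\eps$, for one and the same $\eps$.
\end{defn}

The next statement is the sign rule of \cite[Proposition 2.7]{prw}.

\begin{prop}\label{p:sign}
Assume {\rm(t1)}, {\rm(d)} and $\rho(TT^\adj)\neq\emptyset$. Let $\la\in\sigma(T^\adj T)$ be real and
non-zero. Then $\la\in\sigma(TT^\adj)$, and if $\la$ is of type $\eps$ for $TT^\adj$, then it is of type
$\eps\sgn\la$ for $T^\adj T$.
\end{prop}
\begin{proof}
The first claim is contained in Proposition \ref{p:AB}(iii). By (F2) the operator $T^\adj T$ has approximate
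eigensequences at $\la$; let $(x_n)$ be any of them. Proposition \ref{p:AB}(i) and (ii), applied to
$f_n:=(T^\adj T-\la)x_n\to0$, provide vectors $u_n\to0$, $v_n\to0$ and $y_n$ with
$$
T^\adj y_n=\la x_n+u_n,\qquad Tx_n=y_n+v_n,\qquad (TT^\adj-\la)y_n\to0,
$$
and $\|y_n\|\ge\eta$ for some $\eta>0$ and all large $n$. Thus the vectors $y_n/\|y_n\|$ form an approximate
eigensequence of $TT^\adj$, and so $\eps[y_n,y_n]\ge\delta\|y_n\|^2$ for some $\delta>0$ and all large $n$.
The identity $[x_n,T^\adj y_n]=[Tx_n,y_n]$ now gives
$$
\eps\la[x_n,x_n]=\eps\big([y_n,y_n]+[v_n,y_n]-[x_n,u_n]\big)
\ge\|y_n\|\big(\delta\|y_n\|-\|v_n\|\big)-\|u_n\|.
$$
Hence $\liminf_{n\to\infty}\eps\la[x_n,x_n]\ge\delta\eta^2>0$.
\end{proof}

The following notion is due to Jonas \cite{j}; we use it in the same form as \cite{prw}. Here
$\ol\R=\R\cup\{\infty\}$ and $\ol\C=\C\cup\{\infty\}$. In the rest of the paper $\Omega\subset\ol\C$ is a
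domain which meets $\R$, is symmetric about $\ol\R$, and has simply connected intersections with the open upper
and lower half planes.

\begin{defn}\label{d:locdef}
An operator $S$ in $\calK$ is \emph{definitizable over $\Omega$} if it is selfadjoint and has these three
properties.
\begin{itemize}
\item[(i)] The points of $\sigma(S)$ in $\Omega\setminus\ol\R$ are poles of the resolvent and do not
accumulate in $\Omega$.
\item[(ii)] Every closed set $\Delta\subset\Omega\cap\ol\R$ has an open neighborhood $\calU\subset\ol\C$ such
that $\calU\setminus\ol\R\subset\rho(S)$ and, for some $m\ge1$ and $M>0$,
$$
\|(S-\la)^{-1}\|\le M(1+|\la|)^{2m-2}\,|\Im\la|^{-m},\qquad\la\in\calU\setminus\ol\R.
$$
\item[(iii)] Every $t\in\Omega\cap\ol\R$ lies in an open connected set $I\subset\ol\R$ such that the
components of $I\setminus\{t\}$ are of definite type for $S$.
\end{itemize}
\end{defn}

\begin{thm}\label{t:locdef}
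If $TT^\adj$ is definitizable over $\Omega$, then the following are equivalent:
\begin{itemize}
\item[(a)] $T^\adj T$ is definitizable over $\Omega$;
\item[(b)] $\rho(T^\adj T)\neq\emptyset$;
\item[(c)] $\dom T+\ran T^\adj=\calK$.
\end{itemize}
In particular, under {\rm(t2)} the operator $T^\adj T$ is definitizable over $\Omega$ if and only if
$TT^\adj$ is.
\end{thm}
\begin{proof}
Clearly (a) implies (b), and we saw after \eqref{e:d} that (b) implies (c). Assume (c). The spectrum of
$TT^\adj$ in $\Omega\setminus\ol\R$ is at most countable, so $\rho(TT^\adj)$ contains a pair of non-real
conjugate points. Hence Proposition \ref{p:AB} applies and gives
\begin{equation}\label{e:incl}
\sigma(T^\adj T)\setminus\{0\}\subset\sigma(TT^\adj).
\end{equation}
The same pair therefore lies in $\rho(T^\adj T)$, and $T^\adj T$ is selfadjoint by (F1). We check the three
properties in Definition \ref{d:locdef}.

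(i) By \eqref{e:incl} the spectral points of $T^\adj T$ in $\Omega\setminus\ol\R$ do not accumulate in
$\Omega$, and each such point $\la_0$ is a pole of the resolvent of $TT^\adj$. By \eqref{e:res} the resolvent
of $T^\adj T$ grows at most like a power of $|\la-\la_0|^{-1}$ near $\la_0$, so it has a pole there as well.

(ii) Given $\Delta$, take $\calU$, $m$ and $M$ for $TT^\adj$, and let $\la\in\calU\setminus\ol\R$. Put
$w:=(1+|\la|)^2/|\Im\la|$, so that the bound in (ii) reads $Mw^m(1+|\la|)^{-2}$. Since $|\Im\la|\le|\la|$, and
consequently $w\ge1+|\la|$, Proposition \ref{p:AB}(iii) gives $\la\in\rho(T^\adj T)$ and
$$
\|(T^\adj T-\la)^{-1}\|\le c^2w\Big(1+\frac{Mw^m}{(1+|\la|)^2}\Big)\le c^2(1+M)\,\frac{w^{m+2}}{(1+|\la|)^2}.
$$
This is the required bound with $m+2$ in place of $m$.

(iii) Given $t$, take $I$ for $TT^\adj$ and shrink it so that $I\setminus\{t\}$ contains neither $0$ nor
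$\infty$. On each component of $I\setminus\{t\}$ the function $\sgn\la$ is then constant, so by Proposition
\ref{p:sign} the component is of definite type for $T^\adj T$.

This proves (a). The last assertion follows by applying (b)$\,\Rightarrow\,$(a) to $T$ and to $T^\adj$.
\end{proof}

\begin{rem}
The implication (t2)$\,\Rightarrow\,$(t1) of \cite[Theorem 2.1]{prw} was not needed above, but it can be read
off from the same system. Assume (t2). Since $\rho(TT^\adj)$ is open, Proposition \ref{p:AB}(iii) yields a
point $\la\neq0$ in both resolvent sets. In $\calK\times\calK$ consider
$$
L_\la:=\begin{pmatrix}-\la&T^\adj\\ T&-1\end{pmatrix},\qquad\dom L_\la:=\dom T\times\dom T^\adj.
$$
This is a bounded perturbation of a selfadjoint off-diagonal matrix, and $L_\la^\adj=L_{\ol\la}$. By Lemma
\ref{l:elim} the equation $L_\la(x,y)=(u,v)$ is uniquely solvable if $v=0$, and also if $u=0$. Hence $L_\la$
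is bijective, so $L_\la$ and its adjoint $L_{\ol\la}$ are boundedly invertible. Lemma \ref{l:elim}, applied at
$\ol\la$ with $v=0$ and with $u=0$, shows that $\ol\la$ lies in both resolvent sets, and (F1) gives (t1).
\end{rem}

In \cite[Remark 2.3]{prw} it is asked whether (t1) can hold while $\rho(T^\adj T)$ is empty and
$\rho(TT^\adj)$ is not. Condition (d) leads to an example, which also shows that the statements (a)--(c) of
Theorem \ref{t:locdef} can fail.

\begin{ex}
Let $\calK=\ell^2(\C^2)$ with the fundamental symmetry $\bigoplus_{n\ge1}\operatorname{diag}(1,-1)$. All
direct sums are taken on their maximal domains. Put $T:=\bigoplus_{n\ge1}T_n$, so that
$T^\adj=\bigoplus_{n\ge1}T_n^\adj$, where
$$
T_n=\begin{pmatrix}n+1&n\\0&0\end{pmatrix},\qquad
T_n^\adj=\begin{pmatrix}n+1&0\\-n&0\end{pmatrix},\qquad
T_nT_n^\adj=\begin{pmatrix}2n+1&0\\0&0\end{pmatrix}.
$$
For $\xi\in\C^2$ we have
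$$
\|T_n\xi\|\le\|T_n^\adj T_n\xi\|,\qquad\|T_n^\adj\xi\|\le\|T_nT_n^\adj\xi\|\le\sqrt2\,\|T_n^\adj\xi\|.
$$
The first two inequalities show that $T^\adj T=\bigoplus T_n^\adj T_n$ and $TT^\adj=\bigoplus T_nT_n^\adj$,
including the domains. Hence (t1) holds. The operator $TT^\adj$ is diagonal with spectrum $\{0,3,5,7,\dots\}$,
its resolvent is bounded by $|\Im\la|^{-1}$, and its non-zero spectral points are of positive type. So it is
definitizable over $\ol\C$. The last inequality, however, gives $\ran T^\adj\subset\dom T$, and
$\dom T\neq\calK$ as $T$ is closed and unbounded. Therefore (d) fails, and $\rho(T^\adj T)=\emptyset$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{adp} T.Ya. Azizov, M. Denisov, F. Philipp, \emph{Spectral functions of products of selfadjoint
operators}, arXiv:1107.1618.

\bibitem{b} J. Bogn\'ar, \emph{Indefinite Inner Product Spaces}, Springer, 1974.

\bibitem{d} P.A. Deift, \emph{Applications of a commutation formula}, Duke Math. J. \textbf{45} (1978),
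267--310.

\bibitem{dg} P.A. Deift, F. Gesztesy, \emph{Applications of a commutation formula II}, arXiv:2609.27151.

\bibitem{hkm} V. Hardt, A. Konstantinov, R. Mennicken, \emph{On the spectrum of the product of closed
operators}, Math. Nachr. \textbf{215} (2000), 91--102.

\bibitem{hm} V. Hardt, R. Mennicken, \emph{On the spectrum of unbounded off-diagonal $2\times2$ operator
matrices in Banach spaces}, Oper. Theory Adv. Appl. \textbf{124} (2001), 243--266.

\bibitem{j} P. Jonas, \emph{On locally definite operators in Krein spaces}, in: Spectral Theory and its
Applications, Theta, Bucharest, 2003, 95--127.

\bibitem{lmm} H. Langer, A. Markus, V. Matsaev, \emph{Locally definite operators in indefinite inner product
spaces}, Math. Ann. \textbf{308} (1997), 405--424.

\bibitem{prw} F. Philipp, A.C.M. Ran, M. Wojtylak, \emph{Local definitizability of $T^{[*]}T$ and
$TT^{[*]}$}, arXiv:1004.1584. Statement numbers refer to this version.

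\bibitem{rw} A.C.M. Ran, M. Wojtylak, \emph{Analysis of spectral points of the operators $T^{[*]}T$ and
$TT^{[*]}$ in a Krein space}, Integral Equations Operator Theory \textbf{63} (2009), 263--280.

\end{thebibliography}

\end{document}
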